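\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=2pt}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
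\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\begin{document}
\begin{center}
{\Large\bfseries Rigid modules over quantum and skew complete intersections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that over a quantum complete intersection \(A\), with any field and any parameters, the single condition \(\Ext^1_A(M,M)=0\) forces a finite-dimensional module \(M\) to be projective. This removes the hypothesis on \(\Ext^2\) from a theorem of Xia, and no set of degrees omitting \(1\) has the same property. More generally, for every finite-dimensional algebra \(\Lambda\), the rigid \(\Lambda\otimes A\)-modules are exactly those induced from rigid \(\Lambda\)-modules. We then turn to the larger class of finite-dimensional skew complete intersections. All of them satisfy the Auslander--Reiten conjecture, but no fixed finite set of degrees detects projectivity on this class: for each \(n\) we construct a nonprojective module without self-extensions in degrees \(1,\ldots,n\). An example with \(n=2\) is computed over an algebra of dimension twelve.
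\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 16E30; Secondary 13D07, 16E05, 16G10, 16W50.
\par\smallskip
\noindent\textbf{Keywords.}
Rigid module; quantum complete intersection; skew complete intersection; Auslander--Reiten conjecture; monogenic extension.

\section{Introduction}

An Artin algebra \(A\) satisfies the Auslander--Reiten conjecture (ARC) \cite{AR75} if every finitely generated module \(M\) with
\[
 \Ext^i_A(M,M\oplus A)=0\qquad(i>0)
\]
is projective. The self-injective case is Tachikawa's second conjecture \cite{Tachikawa73}. Counterexamples to both statements have recently been announced \cite{OAI26a,OAI26b}. It remains to find the classes of algebras for which they hold and, within such a class, the degrees that have to be tested. The strongest possible answer is that every \emph{rigid} module, meaning one with \(\Ext^1_A(M,M)=0\), is projective.

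Tachikawa proved this for modular group algebras of finite \(p\)-groups \cite{Tachikawa73}. Dao asked whether it holds over commutative Artinian Gorenstein rings \cite[Question 9.1.4]{Dao13}, and B\"ohmler and Marczinzik found a counterexample of dimension \(30\), in which \(\Ext^2\) vanishes too \cite{BM26}. Over a commutative complete intersection, any one positive even degree detects finite projective dimension, by Avramov and Buchweitz \cite[Theorem 4.2]{AB00}.

Let \(k\) be a field, and let \(a_i\geq2\) and \(q_{ij}\in k^\times\). The associated \emph{quantum complete intersection} is
\begin{equation}\label{eq:QCI}
 A=k\langle x_1,\ldots,x_c\rangle\big/
 \bigl(x_i^{a_i}\ (1\leq i\leq c),\ \ x_ix_j-q_{ij}x_jx_i\ (i<j)\bigr).
\end{equation}
Xia \cite[Theorem A]{Xia26} proved that an \(A\)-module is projective if its first and second self-extension groups both vanish. We show that the first group suffices.

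\begin{theoremA}
Let \(A\) be an algebra \eqref{eq:QCI} over an arbitrary field.
\begin{enumerate}
\item For every finite-dimensional \(A\)-module \(M\),
\[
 \Ext^1_A(M,M)=0\quad\Longrightarrow\quad M\text{ is projective}.
\]
\item For every finite-dimensional \(k\)-algebra \(\Lambda\), the assignment \(L\mapsto L\otimes A\) is a bijection between the isomorphism classes of finite-dimensional rigid modules over \(\Lambda\) and over \(\Lambda\otimes A\).
\end{enumerate}
\end{theoremA}

Part (1) is optimal, since Schulz \cite{Schulz86} found nonprojective modules over algebras \eqref{eq:QCI} with no self-extensions in any degree \(i\geq2\). On the other hand, if \(A\) is commutative or \(M\) is \(\Z^c\)-graded, we show that any one positive degree, odd or even, detects projectivity (Corollary~\ref{cor:alldegrees}).

The natural class containing \eqref{eq:QCI} is that of the \emph{skew complete intersections} of Ferraro and Moore \cite{FM19}, the quotients of skew polynomial rings by regular sequences of homogeneous normal elements. For these, Ferraro, Moore and Pollitz \cite[Section 8]{FMP21} proved the generalized Auslander--Reiten conjecture for color modules, which carry a compatible group grading, when the parameters are roots of unity. In the finite-dimensional case we prove ARC with neither restriction. We also show that neither Theorem A nor Xia's theorem extends to this class.

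\begin{theoremB}
For every finite-dimensional skew complete intersection \(A\) there is an integer \(e\geq1\) such that every finite-dimensional \(A\)-module \(M\) with \(\Ext^1_A(M,M)=0=\Ext^{2e}_A(M,M)\) is projective. In particular, \(A\) satisfies ARC.
\end{theoremB}

\begin{theoremC}
Let \(n\geq2\), and let \(k\) contain a primitive \(p\)-th root of unity for some prime \(p>5n\). There are a finite-dimensional skew complete intersection \(A\) over \(k\) and a finite-dimensional nonprojective \(A\)-module \(M\) with \(\Ext^i_A(M,M)=0\) for \(1\leq i\leq n\).
\end{theoremC}

Over an algebraically closed field, Theorem C applies to every \(n\), so the integer \(e\) cannot be chosen independently of \(A\). The examples are noncommutative. We do not settle whether rigid modules are free over every commutative Artinian complete intersection; we prove this when the equations are triangular, as in Example~\ref{ex:towers}(2).

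We take two ingredients from \cite{Xia26}: the use of the invariance of rigid modules under automorphisms, and a formula for Ext under the graded twists of Zhang \cite{Zhang96}. For Theorem A we do not reduce to a commutative ring. We remove one generator at a time, using the periodic relative resolution of Farinati, Guccione and Guccione \cite{FGG07}. A dimension count of Herbrand type passes from odd to even relative cohomology, and the argument of Higman's criterion then gives relative projectivity. Theorem B uses twisted versions of the cohomology operators of \cite{Eisenbud80,AB00}, and Theorem C uses matrix factorizations.

Section~\ref{sec:prelim} introduces the algebras and the two ingredients just mentioned. Section~\ref{sec:step} treats the removal of one generator. Section~\ref{sec:main} proves the three theorems and ends with an explicit three-generator example.

\medskip\noindent\textbf{Conventions.}
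Modules are left modules, \(\otimes\) means \(\otimes_k\), and maps compose from right to left. Modules over finite-dimensional algebras are finite-dimensional, except inside the proof of Theorem B. An algebra element also denotes the operator by which it acts. For an automorphism \(\alpha\), the module \(\tw{\alpha}{M}\) is the space \(M\) on which \(b\) acts as \(\alpha(b)\). For graded modules, \(M(d)_r=M_{r+d}\), and \(\Ext^i(M,N)_d\) is the part of internal degree \(d\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Monogenic extensions and towers}

\begin{definition}
Let \(B\subseteq A\) be finite-dimensional algebras, \(x\in A\) a nilpotent element, and \(\sigma\in\Aut(A)\) with \(\sigma(B)=B\) and \(\sigma(x)=x\). We call \(A\) a \emph{monogenic extension} of \(B\), with data \((x,\sigma)\), if \(xb=\sigma(b)x\) for all \(b\in B\) and \(1,x,\ldots,x^{a-1}\) is a basis of the left \(B\)-module \(A\) for some \(a\geq1\).
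\end{definition}

There is then a unique relation \(\sum_{i=0}^ab_ix^i=0\) with \(b_i\in B\) and \(b_a=1\). Applying \(\sigma\) to it, or multiplying it on the right by \(b\in B\), and using uniqueness, we obtain
\begin{equation}\label{eq:coeff}
 \sigma(b_i)=b_i,\qquad b_i\sigma^i(b)=\sigma^a(b)b_i.
\end{equation}
Moreover, \(A\) is the quotient of the skew polynomial ring \(B[x;\sigma]\) by this relation. Hence an \(A\)-module is the same as a \(B\)-module with a linear operator \(\xi\) such that
\begin{equation}\label{eq:module}
 \xi b=\sigma(b)\xi\quad(b\in B),\qquad \sum_{i=0}^ab_i\xi^i=0.
\end{equation}

\begin{definition}
A \emph{tower} is a chain of finite-dimensional algebras \(k=A_0\subseteq\cdots\subseteq A_c=A\), with elements \(x_j\in A_j\) and automorphisms \(\sigma_j\) of \(A\) preserving the chain, such that \(A_j\) is a monogenic extension of \(A_{j-1}\) with data \((x_j,\sigma_j|_{A_j})\). An \(A\)-module \(N\) is \emph{stable} if \(\tw{\sigma_j}{N}\simeq N\) for all \(j\). For \(\Lambda\otimes A\)-modules, stability refers to the automorphisms \(1\otimes\sigma_j\).
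\end{definition}

The element \(x_j\) generates a nilpotent ideal of \(A_j\), and the quotient by this ideal is a quotient of \(A_{j-1}\). By induction, \(A\) is local with residue field \(k\).

\begin{example}\label{ex:towers}
(1) The algebra \eqref{eq:QCI} has the ordered monomials \(x_1^{r_1}\cdots x_c^{r_c}\), \(0\leq r_i<a_i\), as a basis \cite[Lemma 2.1]{Xia26}. It is therefore a tower, with \(A_j\) generated by \(x_1,\ldots,x_j\) and
\[
 \sigma_j(x_i)=q_{ij}^{-1}x_i\quad(i<j),\qquad \sigma_j(x_i)=x_i\quad(i\geq j).
\]
Every \(\Z^c\)-graded module is stable, as one sees by rescaling its homogeneous components.

(2) Let \(g_j\in k[x_1,\ldots,x_j]\) be monic of degree \(a_j\geq1\) in \(x_j\), with \(g_j(0,\ldots,0,x_j)=x_j^{a_j}\). Then \(k[x_1,\ldots,x_c]/(g_1,\ldots,g_c)\) is a tower with all \(\sigma_j=\id\), so every module is stable. This covers truncated polynomial rings and the coinvariant algebras of symmetric groups.
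\end{example}

\subsection{Rigid modules and automorphisms}

Let \(A\) be finite-dimensional, let \(K\) be an algebraic closure of \(k\), and write \(A_K=K\otimes A\). Denote by \(\Aut^0(A)\) the group of automorphisms of \(A\) whose extensions to \(A_K\) lie in the identity component of the algebraic group \(\Aut(A_K)\). It is a normal subgroup of finite index in \(\Aut(A)\). The next lemma is well known; compare \cite[Corollary 4.5]{AO13} and \cite[Proposition 3.2]{Xia26}.

\begin{lemma}\label{lem:invariant}
If \(M\) is a rigid \(A\)-module and \(\alpha\in\Aut^0(A)\), then \(\tw{\alpha}{M}\simeq M\).
\end{lemma}

\begin{proof}
Since Ext commutes with field extension, \(M_K\) is rigid. By Voigt's lemma \cite{Gabriel75}, its isomorphism class is open in the variety of \(A_K\)-module structures on the space \(M_K\). The assignment \(g\mapsto\tw{g}{M_K}\) is a morphism from \(\Aut(A_K)\) to this variety. Hence the subgroup of those \(g\) with \(\tw{g}{M_K}\simeq M_K\) is open, and it contains the identity component. The Noether--Deuring theorem descends the isomorphism to \(k\).
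\end{proof}

\subsection{Skew complete intersections and graded twists}

Let \(Q=k\langle x_1,\ldots,x_c\rangle/(x_ix_j-q_{ij}x_jx_i\ (i<j))\), graded by giving the variables positive degrees. It is a domain of global dimension \(c\). A \emph{skew complete intersection} is a quotient \(A=Q/(f_1,\ldots,f_m)\), where each \(f_j\) is homogeneous of positive degree, is normal (\(Qf_j=f_jQ\)), and is a nonzerodivisor modulo \(f_1,\ldots,f_{j-1}\). Define \(\tau_j\in\Aut(Q)\) by \(sf_j=f_j\tau_j(s)\) for \(s\in Q\).

\begin{lemma}\label{lem:skew}
Each \(f_i\) is an eigenvector of each \(\tau_j\), and every permutation of \(f_1,\ldots,f_m\) is a regular sequence.
\end{lemma}

\begin{proof}
Compare the lexicographically highest and lowest terms in \(x_lf_j=f_j\tau_j(x_l)\). This shows that \(\tau_j(x_l)\in k^\times x_l\). It follows that \(sx^\beta=x^\beta\tau_j(s)\) for every monomial \(x^\beta\) occurring in \(f_j\). Fix one such monomial. If \(x^\alpha\) occurs in \(f_i\), then the eigenvalue of \(\tau_j\) on \(x^\alpha\) is inverse to that of \(\tau_i\) on \(x^\beta\), so it does not depend on \(\alpha\).

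If \(S\) is a graded quotient of \(Q\) and \(f\in S\) is normal of degree \(d>0\), the Hilbert series satisfy \(H_S\leq H_{S/(f)}/(1-t^d)\) coefficientwise, with equality exactly when \(f\) is a nonzerodivisor. Thus the sequence is regular if and only if \(H_Q=H_A/\prod_j(1-t^{\deg f_j})\), a condition independent of the order.
\end{proof}

Let \(R\) be a graded algebra with a graded automorphism \(\phi\), and let \(M\) be a graded \(R\)-module. The twists \(R^\phi\) and \(M^\phi\) of \cite{Zhang96} have the same underlying spaces as \(R\) and \(M\), with operations
\[
 r*s=\phi^{\deg s}(r)\,s,\qquad r*m=\phi^{\deg m}(r)\,m
\]
for homogeneous \(s\) and \(m\).

\begin{lemma}\label{lem:twist}
Let \(R=k[x_1,\ldots,x_c]/(f_1,\ldots,f_c)\) be a finite-dimensional positively graded commutative complete intersection. Let \(\phi\) rescale the variables, and assume that each \(f_j\) is an eigenvector of \(\phi\). Then \(R^\phi\) is a skew complete intersection. For a graded \(R\)-module \(M\), the module \(M^\phi\) is projective if and only if \(M\) is, and
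\begin{equation}\label{eq:twistExt}
 \Ext^i_{R^\phi}(M^\phi,M^\phi)\simeq\bigoplus_{d\in\Z}\Ext^i_R\bigl(M,\tw{\phi^d}{M}\bigr)_d.
\end{equation}
\end{lemma}

\begin{proof}
In the twist of the polynomial ring, the variables commute up to scalars and the ordered monomials form a basis, so this twist is a skew polynomial ring. If \(f\) is homogeneous and \(\phi(f)=\lambda f\), then \(s*f=\phi^{\deg f}(s)f\) and \(f*s=\lambda^{\deg s}fs\). Hence the \(f_j\) remain normal, generate the same ideals, and still form a regular sequence. The other assertions are \cite[Lemma 3.3 and Proposition 3.5]{Xia26}.
\end{proof}

\section{Monogenic extensions and first extension groups}\label{sec:step}

In this section \(A\) is a monogenic extension of \(B\), with data \((x,\sigma)\) and relation \(\sum_{i=0}^ab_ix^i=0\). We describe the vanishing of \(\Ext^1_A\) in terms of \(\Ext^1_B\) and a periodic complex. The complex comes from the resolution in \cite{FGG07}, but we verify directly everything that we need.

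For \(A\)-modules \(M,N\) and \(j\in\Z\), put
\[
 H_j=H_j(M,N)=\{\varphi\in\Hom_k(M,N):\varphi b=\sigma^j(b)\varphi\text{ for all }b\in B\}.
\]
Thus \(H_0=\Hom_B(M,N)\). For any linear map \(\varphi:M\to N\), set
\[
 D\varphi=x\varphi-\varphi x,\qquad
 T\varphi=\sum_{i=1}^a\ \sum_{r+s=i-1}b_ix^r\varphi x^s.
\]
By \eqref{eq:coeff}, \(D(H_j)\subseteq H_{j+1}\) and \(T(H_j)\subseteq H_{j+a-1}\). Each \(b_i\) commutes with \(x\) and with every \(\varphi\in H_j\). For such \(\varphi\), telescoping gives
\[
 DT\varphi=TD\varphi=\sum_ib_i(x^i\varphi-\varphi x^i)=0.
\]
We obtain a complex
\begin{equation}\label{eq:complex}
 \cdots\longrightarrow H_{1-a}\xrightarrow{\ T\ }H_0\xrightarrow{\ D\ }H_1\xrightarrow{\ T\ }H_a\xrightarrow{\ D\ }H_{a+1}\longrightarrow\cdots.
\end{equation}

Suppose now that \(\tw{\sigma}{N}\simeq N\). Choose a linear bijection \(\nu:N\to N\) with \(\nu y=\sigma(y)\nu\) for all \(y\in A\). It commutes with \(x\) and with the \(b_i\).

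\begin{lemma}\label{lem:herbrand}
If \(\tw{\sigma}{N}\simeq N\), all cohomology groups of \eqref{eq:complex} have the same dimension.
\end{lemma}

\begin{proof}
The maps \(\varphi\mapsto\nu\varphi\) are isomorphisms \(H_j\to H_{j+1}\) commuting with \(D\) and \(T\). So the dimension of \(H_j\) and the ranks of \(D\) and \(T\) on \(H_j\) are independent of \(j\). Every cohomology group has dimension \(\dim H_0-\rank D-\rank T\).
\end{proof}

We write \(\delta(M,N)\) for this common dimension.

\begin{proposition}\label{prop:step}
If \(\tw{\sigma}{N}\simeq N\), then
\[
 \Ext^1_A(M,N)=0\quad\Longleftrightarrow\quad \delta(M,N)=0\ \text{ and }\ \Ext^1_B(M,N)=0.
\]
\end{proposition}

\begin{proof}
\emph{Extensions that split over \(B\).}
Such an extension is the \(B\)-module \(N\oplus M\), with \(x\) acting by
\[
 \xi_\psi=\begin{pmatrix}x&\psi\\0&x\end{pmatrix}.
\]
The two conditions \eqref{eq:module} say that \(\psi\in H_1\) and \(T\psi=0\). A \(B\)-linear section has the form \(m\mapsto(\varphi m,m)\) with \(\varphi\in H_0\), and it commutes with \(x\) exactly when \(\psi=-D\varphi\). By Lemma~\ref{lem:herbrand}, all these extensions split over \(A\) if and only if \(\delta(M,N)=0\). This proves the implication from right to left. It also shows that \(\Ext^1_A(M,N)=0\) implies \(\delta(M,N)=0\).

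\smallskip\noindent
\emph{A nilpotent operator on extensions over \(B\).}
Assume that \(\Ext^1_A(M,N)=0\). Let \(E_j\) be the space of linear maps \(\theta:B\to\Hom_k(M,N)\) satisfying
\[
 \theta(bb')=\sigma^j(b)\theta(b')+\theta(b)b',
\]
modulo the inner maps \(b\mapsto\sigma^j(b)\varphi-\varphi b\) with \(\varphi\in\Hom_k(M,N)\). Then \(E_0=\Ext^1_B(M,N)\). The formulas
\[
 (U\theta)(b)=x\,\theta(b),\qquad (V\theta)(b)=\theta(\sigma(b))\,x
\]
define maps \(U,V:E_j\to E_{j+1}\); they take the inner map of \(\varphi\) to those of \(x\varphi\) and \(\varphi x\). These operators commute, and they are nilpotent because \(x\) is. Hence \(U-V\) is nilpotent. Composition with \(\nu\) gives isomorphisms \(E_j\to E_{j+1}\) commuting with \(U\) and \(V\). So if \(U-V\) is injective on \(E_0\), it is injective on every \(E_j\), and nilpotence forces \(E_0=0\).

\smallskip\noindent
\emph{Injectivity.}
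Let \(\theta\) represent a class in \(E_0\) killed by \(U-V\). There is a linear map \(\psi:M\to N\) with
\begin{equation}\label{eq:psi}
 x\,\theta(b)-\theta(\sigma(b))\,x=\sigma(b)\psi-\psi b\qquad(b\in B).
\end{equation}
Let \(L\) be the space \(N\oplus M\) on which \(b\in B\) acts by \(\left(\begin{smallmatrix}b&\theta(b)\\0&b\end{smallmatrix}\right)\). Equation \eqref{eq:psi} says that \(\xi_\psi b=\sigma(b)\xi_\psi\) on \(L\). Moreover,
\[
 \sum_ib_i\xi_\psi^i=\begin{pmatrix}0&\gamma\\0&0\end{pmatrix},
 \qquad \gamma=T\psi+\sum_i\theta(b_i)x^i.
\]
By \eqref{eq:coeff}, this operator \(G\) commutes with \(\xi_\psi\) and satisfies \(Gb=\sigma^a(b)G\). Thus \(\gamma\in H_a\) and \(D\gamma=0\). Since \(\delta(M,N)=0\), we have \(\gamma=T\psi'\) for some \(\psi'\in H_1\). Replacing \(\psi\) by \(\psi-\psi'\) preserves \eqref{eq:psi} and makes \(\gamma\) zero. By \eqref{eq:module}, \(L\) is now an extension of \(A\)-modules. It splits, so the class of \(\theta\) is zero.
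\end{proof}

\begin{proposition}\label{prop:higman}
Let \(M\) be a rigid \(A\)-module with \(\tw{\sigma}{M}\simeq M\). Then \(M\) is rigid over \(B\), and it is a direct summand of \(A\otimes_BM\).
\end{proposition}

\begin{proof}
Proposition~\ref{prop:step} gives rigidity over \(B\) and \(\delta(M,M)=0\). Since \(D(\id_M)=0\), there is \(\psi\in H_{1-a}(M,M)\) with \(T\psi=\id_M\). Let \(\iota:M\to A\otimes_BM\) be the \(B\)-linear map \(m\mapsto1\otimes m\), and let \(\mu:A\otimes_BM\to M\) be multiplication. Then \(\iota\psi\in H_{1-a}(M,A\otimes_BM)\). The map \(T(\iota\psi)\) lies in \(H_0(M,A\otimes_BM)\) and is killed by \(D\), so it is \(A\)-linear. Finally,
\[
 \mu\,T(\iota\psi)=T(\mu\iota\psi)=T\psi=\id_M.\qedhere
\]
\end{proof}

\section{The main theorems and applications}\label{sec:main}

\subsection{Proof of Theorem A and its consequences}

For any finite-dimensional algebras \(\Lambda\) and \(A\), the adjunction between induction and restriction gives
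\begin{equation}\label{eq:induced}
 \Ext^i_{\Lambda\otimes A}(L\otimes A,L'\otimes A)\simeq\Ext^i_\Lambda(L,L')\otimes A\qquad(i\geq0).
\end{equation}

\begin{theorem}\label{thm:tower}
Let \(A\) be a tower and \(\Lambda\) a finite-dimensional algebra. Every stable rigid \(\Lambda\otimes A\)-module is isomorphic to \(L\otimes A\) for a rigid \(\Lambda\)-module \(L\), unique up to isomorphism.
\end{theorem}

\begin{proof}
Let \(M\) be stable and rigid. The algebra \(\Lambda\otimes A_j\) is a monogenic extension of \(\Lambda\otimes A_{j-1}\), and the restriction of \(M\) to \(\Lambda\otimes A_j\) is isomorphic to its twist by \(1\otimes\sigma_j\). Apply Proposition~\ref{prop:higman} for \(j=c,\ldots,1\) in turn. We find that \(M|_\Lambda\) is rigid and that \(M\) is a direct summand of \(M|_\Lambda\otimes A\).

If \(L'\) is an indecomposable \(\Lambda\)-module, then \(\End(L'\otimes A)\simeq\End_\Lambda(L')\otimes A^{\mathrm{op}}\) is local, because \(A\) is local with residue field \(k\). By the Krull--Schmidt theorem, \(M\simeq L\otimes A\) for a direct summand \(L\) of \(M|_\Lambda\), and \(L\) is rigid. It is determined by \(L\simeq M/JM\), where \(J\) is the radical of \(A\).
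\end{proof}

\begin{proof}[Proof of Theorem A]
Use the tower of Example~\ref{ex:towers}(1). The connected group \((K^\times)^c\) acts on \((\Lambda\otimes A)_K\) by rescaling \(x_1,\ldots,x_c\), so each \(1\otimes\sigma_j\) lies in \(\Aut^0(\Lambda\otimes A)\). By Lemma~\ref{lem:invariant}, every rigid \(\Lambda\otimes A\)-module is stable. Theorem~\ref{thm:tower} and \eqref{eq:induced} now give (2). Part (1) is the case \(\Lambda=k\).
\end{proof}

\begin{corollary}
Let \(A\) be a quantum complete intersection and \(\Lambda\) a finite-dimensional algebra. Then \(\Lambda\otimes A\) satisfies ARC if and only if \(\Lambda\) does.
\end{corollary}

\begin{proof}
A module satisfying the hypothesis of ARC over \(\Lambda\otimes A\) is rigid, so it has the form \(L\otimes A\). By \eqref{eq:induced}, \(L\otimes A\) satisfies that hypothesis if and only if \(L\) does. Also, \(L\otimes A\) is projective if and only if \(L\) is.
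\end{proof}

The degree in Theorem A cannot be changed, as the example of Schulz \cite{Schulz86} shows. Take \(c=a_1=a_2=2\), let \(q=q_{12}\) have infinite order, and put \(M=A/A(x_1+x_2)\). The \(i\)-th differential in the minimal resolution of \(M\) is right multiplication by \(x_1+(-q)^{i-1}x_2\). On the two-dimensional module \(M\), this element acts with rank one for \(i\geq2\). Hence \(\Ext^i_A(M,M)=0\) for all \(i\geq2\). For stable modules this phenomenon does not occur.

\begin{theorem}\label{thm:rigidity}
Let \(A\) be a tower, and let \(M,N\) be \(A\)-modules with \(N\) stable. If \(\Ext^i_A(M,N)=0\) for one \(i\geq1\), then \(\Ext^i_A(M,N)=0\) for all \(i\geq1\).
\end{theorem}

\begin{proof}
We use induction on \(c\), the case \(c=0\) being trivial. Put \(B=A_{c-1}\); the restriction of \(N\) to this tower is stable. Choose an exact sequence \(0\to M'\to P\to M\to0\) with \(P\) projective over \(A\), hence over \(B\). By dimension shifting, it suffices to prove, for every \(M\), that
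\[
 \Ext^1_A(M,N)=0\quad\Longleftrightarrow\quad\Ext^1_A(M',N)=0.
\]
Assume either side. By Proposition~\ref{prop:step}, one of the groups \(\Ext^1_B(M,N)\) and \(\Ext^1_B(M',N)=\Ext^2_B(M,N)\) vanishes. By induction both do. Since \(H_j(-,N)\simeq\Hom_B(-,N)\) via \(\nu^j\), the sequences
\[
 0\longrightarrow H_j(M,N)\longrightarrow H_j(P,N)\longrightarrow H_j(M',N)\longrightarrow0
\]
are exact. They form a short exact sequence of complexes \eqref{eq:complex}. The middle complex is acyclic by Proposition~\ref{prop:step}, so \(\delta(M,N)=\delta(M',N)\). The same proposition now gives the other side.
\end{proof}

\begin{corollary}\label{cor:alldegrees}
A stable nonprojective module \(M\) over a tower has \(\Ext^i(M,M)\neq0\) for every \(i\geq1\). This applies to all nonprojective \(\Z^c\)-graded modules over \eqref{eq:QCI}, and to all nonfree modules over the commutative algebras of Example~\ref{ex:towers}\textup{(2)}.
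\end{corollary}

\begin{proof}
If one of these groups vanishes, then \(M\) is rigid by Theorem~\ref{thm:rigidity}, and hence free by Theorem~\ref{thm:tower} with \(\Lambda=k\).
\end{proof}

\subsection{Proof of Theorem B}

Let \(A=Q/(f_1,\ldots,f_m)\) be a finite-dimensional skew complete intersection. By Lemma~\ref{lem:skew}, each \(\tau_j\) induces an automorphism of every quotient of \(Q\) by some of the \(f_i\). As \(\Aut^0(A)\) has finite index, we may choose \(e\geq1\) with \(\tau_j^e\in\Aut^0(A)\) for all \(j\).

\begin{proof}[Proof of Theorem B]
Suppose that \(\Ext^1_A(M,M)=0=\Ext^{2e}_A(M,M)\), and put \(Q_j=Q/(f_1,\ldots,f_j)\). We prove by induction on \(j\) that \(\pd_{Q_j}M<\infty\). For \(j=0\) this holds because \(Q\) has finite global dimension. Let \(j\geq1\), and write
\[
 f=f_j,\qquad\tau=\tau_j,\qquad S=Q/(f_i:i\neq j).
\]
By Lemma~\ref{lem:skew}, \(f\) is a nonzerodivisor in both \(Q_{j-1}\) and \(S\).

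Take a bounded projective resolution \(P\) of \(M\) over \(Q_{j-1}\) and a projective resolution \(P'\) of \(M\) over \(S\). The identity of \(M\) lifts to a \(Q_{j-1}\)-linear quasi-isomorphism \(P\to P'\). Since \(f\) acts injectively on both complexes, the five lemma shows that
\[
 P/fP\longrightarrow Y:=P'/fP'
\]
is a quasi-isomorphism. Thus \(Y\) is a complex of \(A\)-modules that has finite projective dimension over \(Q_j\).

The exact sequence \(0\to\tw{\tau}{P'}\xrightarrow{f}P'\to Y\to0\) shows that the only homology of \(Y\) is \(M\) in degree \(0\) and \(\tw{\tau}{M}\) in degree \(1\). Truncation gives a triangle
\[
 \tw{\tau}{M}[1]\longrightarrow Y\longrightarrow M\xrightarrow{\ \chi\ }\tw{\tau}{M}[2]
\]
in the derived category of \(A\). Compose \(\chi\) with its successive twists and shifts to obtain
\[
 M\longrightarrow\tw{\tau}{M}[2]\longrightarrow\tw{\tau^2}{M}[4]\longrightarrow\cdots\longrightarrow\tw{\tau^e}{M}[2e].
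\]
Lemma~\ref{lem:invariant} gives \(\tw{\tau^e}{M}\simeq M\), so the composite is zero by the hypothesis on \(\Ext^{2e}\). The cone of each factor is a shift of some \(\tw{\tau^i}{Y}\), and therefore has finite projective dimension over \(Q_j\). By the octahedral axiom, the same holds for the cone \(M[1]\oplus\tw{\tau^e}{M}[2e]\) of the composite. Hence \(\pd_{Q_j}M<\infty\).

For \(j=m\) we obtain \(\pd_AM<\infty\). Over a finite-dimensional local algebra, a module of finite projective dimension is projective.
\end{proof}

\subsection{Proof of Theorem C}

We construct a graded module over a commutative complete intersection and apply \eqref{eq:twistExt}. The twist will discard all self-extensions whose internal degree is not divisible by \(p\).

\begin{proof}[Proof of Theorem C]
Let \(\zeta\in k\) be a primitive \(p\)-th root of unity. Note that \(p\geq11\) and that \(p\) is invertible in \(k\).

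\smallskip\noindent
\emph{The algebra.}
Let \(Q=k[y_i,z_i:i\in\Z/p]\) be the commutative polynomial ring with
\[
 \deg y_i=3,\qquad\deg z_i=2,\qquad\phi(y_i)=\zeta^{-i}y_i,\qquad\phi(z_i)=\zeta^iz_i.
\]
Put
\[
 f_0=\sum_iy_iz_i,\qquad f_1=\sum_iy_iz_{i+1},\qquad g=y_0^2+z_0^3.
\]
Then \(\phi\) fixes \(f_0\) and \(g\), and \(\phi(f_1)=\zeta f_1\). Choose \(r\in\Z/p\) with \(5r=-3\), so that \(r\neq0,-1\). Choose also \(\ell\geq1\) with
\begin{equation}\label{eq:ell}
 12\ell\equiv5\pmod p.
\end{equation}
Let \(\mathbf h\) be the list of \(2p-3\) elements
\[
 y_i^{2\ell}\quad(i\neq0,r),\qquad z_i^{3\ell}\quad(i\neq0,r+1),\qquad y_r^{2\ell}+z_{r+1}^{3\ell}.
\]
They have degree \(6\ell\) and are eigenvectors of \(\phi\); for the last one this follows from \(-2r=3(r+1)\).

Consider a common zero of \(f_0,f_1,g,\mathbf h\) over \(K\). Only \(y_0,z_0,y_r,z_{r+1}\) can be nonzero there. The equations \(f_0=g=0\) become \(y_0z_0=y_0^2+z_0^3=0\), so \(y_0=z_0=0\). Then \(f_1=y_rz_{r+1}\), and the last element of \(\mathbf h\) forces \(y_r=z_{r+1}=0\). These \(2p\) elements therefore form a regular sequence, and \(R=Q/(f_0,f_1,g,\mathbf h)\) is finite-dimensional. By Lemma~\ref{lem:twist}, \(A=R^\phi\) is a skew complete intersection.

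\smallskip\noindent
\emph{The module.}
For \(1\leq i\leq p-1\), put \(u_i=y_i-y_0\) and \(v_i=z_i-z_{i+1}\). Then
\[
 f:=f_0-f_1=\sum_{i=1}^{p-1}u_iv_i.
\]
The \(u_i,v_i\) form a regular sequence with quotient \(k[y,z]\), where all \(y_i\) map to \(y\) and all \(z_i\) to \(z\).

We use the Koszul matrix factorization of \(f\), as in Kn\"orrer periodicity \cite{Knorrer87,Dyckerhoff11}. Let \(E\) be the exterior algebra over \(Q\) on generators \(\varepsilon_1,\ldots,\varepsilon_{p-1}\) of internal degree \(1/2\). Write \(\varepsilon_i\) also for left multiplication, and \(\iota_i\) for the dual contraction. The odd operator \(\partial=\sum_i(u_i\iota_i+v_i\varepsilon_i)\) has degree \(5/2\) and square \(f\). Set
\[
 S=Q/(f),\qquad X=\operatorname{coker}(\partial:E^{\mathrm{odd}}\to E^{\mathrm{even}}).
\]
By the standard theory of matrix factorizations \cite{Eisenbud80,Dyckerhoff11}, \(X\) is a \(\Z\)-graded maximal Cohen--Macaulay \(S\)-module, and \(\partial\) gives its two-periodic minimal free resolution. Moreover, for \(i\geq1\), the space \(\Ext^i_S(X,X)_d\) is the cohomology of \(\End_Q(E)\), with differential the graded commutator \([\partial,-]\), in the parity of \(i\) and in degree \(d+5i/2\).

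The ordered products of distinct operators \(\varepsilon_i,\iota_i\) form a \(Q\)-basis of \(\End_Q(E)\), and \([\partial,\varepsilon_i]=u_i\), \([\partial,\iota_i]=v_i\). So this complex is the Koszul complex on the \(u_i,v_i\), with cohomology \(k[y,z]\cdot\id_E\). For \(i\geq1\) we conclude that
\begin{equation}\label{eq:ExtX}
 \Ext^i_S(X,X)\simeq\begin{cases}k[y,z](5i/2),&i\text{ even},\\0,&i\text{ odd}.\end{cases}
\end{equation}

The sequence \(f_0,g,\mathbf h\) is regular on \(S\), hence on \(X\), and \(R=S/(f_0,g,\mathbf h)\). Let \(M=X\otimes_SR\). Tensoring the resolution of \(X\) with \(R\) gives an infinite minimal free resolution of \(M\). Thus \(M\) is not projective, and
\begin{equation}\label{eq:change}
 \Ext^i_R(M,N)\simeq\Ext^i_S(X,N)
\end{equation}
as graded spaces, for every graded \(R\)-module \(N\). By Lemma~\ref{lem:twist}, \(M^\phi\) is not projective. It remains to show that every summand in \eqref{eq:twistExt} is zero for \(1\leq i\leq n\).

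\smallskip\noindent
\emph{The summands with \(p\nmid d\).}
The \(Q\)-module \(X'=\tw{\phi^d}{X}\) is maximal Cohen--Macaulay over \(Q/(f')\), where \(f'=f_0-\zeta^{-d}f_1\). Since \((f',f)=(f_0,f_1)\), the sequence \(f,g,\mathbf h\) is regular on \(X'\), with quotient \(\tw{\phi^d}{M}\). Reducing a finite free \(Q\)-resolution of \(X'\) modulo \(f\) shows that \(\pd_S(X'/fX')<\infty\). Therefore \(\pd_S\tw{\phi^d}{M}<\infty\). As \(S\) is Gorenstein and \(X\) is maximal Cohen--Macaulay, \(\Ext^i_S(X,S)=0\) for \(i\geq1\). Hence \(\Ext^i_S(X,\tw{\phi^d}{M})=0\) for \(i\geq1\), and \eqref{eq:change} applies.

\smallskip\noindent
\emph{The summands with \(p\mid d\).}
Here \(\tw{\phi^d}{M}=M\). The images of \(f_0\) and \(g\) in \(k[y,z]\) are \(pyz\) and \(y^2+z^3\). They form a regular sequence, whose quotient \(C\) lives in degrees \(0,2,3,4,6\). By \eqref{eq:ExtX} and two long exact sequences, \(\Ext^i_S(X,X/(f_0,g)X)\) is \(C(5i/2)\) for even \(i\geq2\) and zero for odd \(i\). So \(N=X/(f_0,g)X\) has the following property, for all \(i\geq1\) and \(t\in\Z\):
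\begin{equation}\label{eq:degrees}
 \Ext^i_S(X,N)_t\neq0\quad\Longrightarrow\quad 2t+5i\equiv0,\,4,\,6,\,8\text{ or }12\pmod p.
\end{equation}
If \(h\) has degree \(6\ell\) and is regular on \(N\), there is an exact sequence
\[
 \Ext^i_S(X,N)_t\longrightarrow\Ext^i_S(X,N/hN)_t\longrightarrow\Ext^{i+1}_S(X,N)_{t-6\ell}.
\]
By \eqref{eq:ell}, \(2(t-6\ell)+5(i+1)\equiv2t+5i\pmod p\). Thus \eqref{eq:degrees} passes from \(N\) to \(N/hN\). Dividing successively by the elements of \(\mathbf h\), we see that it holds for \(M\).

If \(\Ext^i_R(M,M)_d\neq0\) with \(p\mid d\) and \(1\leq i\leq n\), it follows that \(p\) divides \(5i-w\) for some \(w\in\{0,4,6,8,12\}\). But \(5i-w\) is nonzero and lies between \(-7\) and \(5n\), so this is impossible. Hence \(\Ext^i_A(M^\phi,M^\phi)=0\) for \(1\leq i\leq n\).
\end{proof}

\subsection{A three-generator calculation}

The failure of Xia's criterion for skew complete intersections is already visible in a small example. Suppose that \(k\) contains a primitive cube root of unity \(\omega\).

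\begin{proposition}
The algebra
\[
 A=\frac{k\langle x,y,z\rangle}
 {(yx-\omega xy,\ \ zy-\omega yz,\ \ xz-\omega zx,\ \ x^3,\ \ y^2-\omega xz,\ \ z^2-\omega^2xy)}
\]
is a skew complete intersection of dimension \(12\). The module \(N=A/A(y-z)\) has dimension \(6\), and for \(i\geq1\),
\[
 \dim_k\Ext^i_A(N,N)=\begin{cases}0,&i\equiv1,2\pmod6,\\1,&\text{otherwise}.\end{cases}
\]
\end{proposition}

\begin{proof}
Let \(R=k[x,y,z]/(x^3,\,y^2-xz,\,z^2-xy)\), with the standard grading. It is a complete intersection of dimension \(12\) as a vector space. Let \(\phi\) multiply \(x,y,z\) by \(1,\omega,\omega^2\). Rewriting the relations in the twisted product identifies \(R^\phi\) with \(A\). Put \(u=y-z\) and \(v=x+y+z\). Then \(N=M^\phi\), where
\[
 M=R/(u)=k[x,y]\big/\bigl(x^3,\ y(x-y)\bigr)
\]
has Hilbert function \((1,2,2,1)\).

We have \(uv=0\) in \(R\), and \(R/(v)=k[x,y]/(x^3,x^2+xy+y^2)\) also has dimension \(6\). Counting dimensions, \(u\) and \(v\) generate each other's annihilators. Consequently \(\Ext^*_R(M,\tw{\phi^d}{M})\) is the cohomology of
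\[
 M\xrightarrow{\ \phi^d(u)\ }M(1)\xrightarrow{\ \phi^d(v)\ }M(2)\xrightarrow{\ \phi^d(u)\ }M(3)\longrightarrow\cdots.
\]

\smallskip\noindent
\emph{First case: \(3\nmid d\).}
The maps are, alternately, multiplication by \(\pm(\omega-\omega^2)y\) and by \(x-y\). Both have rank \(3\), so the complex is exact in positive degrees.

\smallskip\noindent
\emph{Second case: \(3\mid d\).}
The maps are alternately \(0\) and multiplication by \(x+2y\). The cokernel of \(x+2y\) on \(M\) is \(k[y]/(y^2)\), which is one-dimensional in each of the degrees \(0\) and \(1\). By the Hilbert function of \(M\), the kernel is one-dimensional in each of the degrees \(2\) and \(3\).

By \eqref{eq:twistExt}, \(\Ext^i_A(N,N)\) is therefore the part in degrees congruent to \(i\) modulo \(3\) of the cokernel, if \(i\) is even, and of the kernel, if \(i\) is odd. This part is one-dimensional for \(i\equiv0,3,4,5\pmod6\), and zero for \(i\equiv1,2\pmod6\).
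\end{proof}

\end{document}
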